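# Preemptive Scheduling on Unrelated Machines with Release Dates: Below the Factor 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by a long-standing barrier of 2, we study total weighted completion time on unrelated machines when jobs have release dates and may be preempted and migrated. The best known ratio for this problem is $2+\epsilon$ (Queyranne–Sviridenko [J. Algorithms '02]). We use a local-then-global rounding, similar in outline to the one that Schwartz and Yeheskel developed for Graph Balancing, and obtain a deterministic $1.999$-approximation and a randomized $1.9$-approximation. We also improve both ratios of Im–Li [FOCS '16] for the variants that forbid migration: from $1.99971$ to $1.54+\epsilon$ with preemption, and from $1.8786$ to $1.85+\epsilon$ without it.

## 1 Introduction

We consider the problem $R\,|\,r_{ij},pmtn\,|\sum w_jC_j$, which we denote by MIG. The input consists of machines $\mathcal M$ and jobs $\mathcal J$. Job $j$ has a weight $w_j\ge0$, and on machine $i$ it has a processing time $p_{ij}$ and a release date $r_{ij}$. Running $j$ on $i$ for $\ell$ time units, which is allowed from time $r_{ij}$ on, completes a fraction $\ell/p_{ij}$ of the job. A job may be interrupted and resumed on any machine. At any moment, a machine runs at most one job and a job runs on at most one machine. The goal is to minimize $\sum_j w_jC_j$, where $C_j$ is the completion time of $j$.

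Two variants are also well studied. In PRE a job may be interrupted but must stay on one machine. In NON it may not be interrupted at all.

By 2002 all three problems had reached the factor 2. Schulz and Skutella [12] and Skutella [17] obtained $2+\epsilon$ and $2$ for NON, and $3+\epsilon$ and $3$ for MIG. Queyranne and Sviridenko [10] then obtained $2+\epsilon$ for MIG. The barrier was later broken in two directions. Sitters [16] gave a $1.698$-approximation for MIG *without release dates*. Im and Li [6] handled release dates *without migration*, achieving $1.8786$ for NON and $1.99971$ for PRE. (They write $pmtn$ for PRE; their relaxation keeps each job on one machine.) To our knowledge, no ratio below 2 was known when both release dates and migration are present.

In this work we break the barrier in this remaining case, and we improve both ratios of [6].

### 1.1 Our Results

All our algorithms run in polynomial time and allow machine-dependent release dates. The guarantees of randomized algorithms hold in expectation.

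**Scheduling with Migration:** Our main result is the following.

**Theorem 1.** *There is a randomized $1.9$-approximation algorithm for* MIG.

Randomness is not needed to go below 2.

**Theorem 2.** *There is a deterministic $1.999$-approximation algorithm for* MIG.

**Extensions:** A restricted form of the same relaxation applies to the other two variants.

**Theorem 3.** *For every $\epsilon>0$ there is a randomized $(1.54+\epsilon)$-approximation algorithm for* PRE.

**Theorem 4.** *For every $\epsilon>0$ there is a randomized $(1.85+\epsilon)$-approximation algorithm for* NON. *The guarantee holds even against the optimum of* PRE.

| Problem | Previous ratio | This work |
|---|---|---|
| MIG | $2+\epsilon$ [10] | $1.9$ |
| PRE | $1.99971$ [6] | $1.54+\epsilon$ |
| NON | $1.8786$ [6] | $1.85+\epsilon$ |

We do not claim that these constants are optimal. However, Theorem 3 assigns the jobs independently, and independent rounding cannot beat $1.5$ even without release dates [3].

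### 1.2 Our Techniques

Our algorithm for MIG is similar in outline to the framework of Schwartz and Yeheskel [14], which builds on Wang and Sitters [19]. They strengthen a linear relaxation, apply a *local* threshold step, and finish with the *global* rounding of Shmoys and Tardos [15]. With threshold $\alpha$, the local step increases each fractional value by a factor of at most $1/\alpha$, so any nonnegative linear quantity loses at most this factor. In return, it removes the solutions on which the global step performs worst. In [14] the orientation cost pays and the loads gain.

Here these roles are reversed. Our local step keeps the fastest $\alpha$ fraction of a job's work and rescales it, so the loads pay $1/\alpha$ and the cost gains. The global step then produces a schedule whose cost has two terms. One measures when the jobs are processed, and its coefficient is below 2. The other measures their sizes, and its coefficient may be large.

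The strengthened relaxation pays for the second term. A job that is still large after the local step must do much of its work well before its fractional completion time. On such jobs the algorithm of [10] is better than 2, so the cheaper of the two schedules beats 2.

Using the Shmoys–Tardos matching as the global step gives Theorem 2. For Theorem 1 we use independent rounding with size-dependent delays, and bound the idle time and the competing work together.

Several other ingredients have precedents.

- Discarding and rescaling is the filtering of Lin and Vitter [9]. Correa, Skutella and Verschae [4] applied it to slow machines before the rounding of [15].
- Sitters [16] obtained his ratio by combining algorithms with stronger lower bounds. Lemma 7 is in the same spirit.
- Grouping the jobs of a size class in time order appears in Bansal and Kulkarni [2].
- Sampling a machine and a time for each job is due to Schulz and Skutella [12].
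- Section 4 follows Im and Li [6] in using distributions over complete schedules of a job, non-uniform thresholds, and an exponential bound on the probability of idleness. See also the $\alpha$-point algorithms of [5, 13]. Our gain there comes from a sharper accounting of idle time and, for PRE, from preempting in the output.

### 1.3 Additional Related Work

MIG is APX-hard even without weights and release dates [16], whereas identical machines admit approximation schemes [1]. For NON without release dates, Bansal, Srinivasan and Svensson [3] were the first to beat $1.5$. Later improvements include $1.36+\epsilon$ by Li [8] and $1.3168+\epsilon$ by Tong and Xu [18].

**Paper Organization:** Section 2 recalls two classic tools. Section 3 presents the framework and proves Theorems 1 and 2. Section 4 proves Theorems 3 and 4.

## 2 Preliminaries

Release dates are nonnegative integers, and processing times are positive integers or $\infty$. Sums and maxima range only over pairs with $p_{ij}<\infty$. Let $H=\max_{i,j}r_{ij}+\sum_j\max_i p_{ij}$. After the last release date there is no reason to leave all machines idle, so we may assume that all completion times lie in $[1,H]$.

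Our randomized algorithms sample real numbers, but use them only to choose an assignment and an order. Sampling with polynomially many bits changes this choice with exponentially small probability. Every output costs at most $H\cdot OPT$, so we ignore this error.

**Slow Motion:** A *fluid schedule* consists of piecewise constant rates $x_{ij}(t)\ge0$ that vanish for $t<r_{ij}$ and satisfy
$$\sum_i x_{ij}(t)\le1,\qquad \sum_j x_{ij}(t)\le1,\qquad \sum_i\int \frac{x_{ij}(t)}{p_{ij}}\,dt=1 .$$
The *mean busy time* of $j$ is $M_j=\sum_i\int t\,x_{ij}(t)/p_{ij}\,dt$. The next lemma is the rounding of [10], which builds on [11]. We prove it in the form that we need.

**Lemma 5.** *Given a fluid schedule, a schedule for* MIG *of cost at most $2\sum_jw_jM_j$ can be found in deterministic polynomial time.*

*Proof.* For $\lambda\in(0,1]$, let $C_j(\lambda)$ be the first time at which a fraction $\lambda$ of $j$ is done. The stretched rates $x_{ij}(\lambda t)$ respect the release dates and complete $j$ by time $C_j(\lambda)/\lambda$.

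Cut the time axis at these completion times and wherever a rate changes. On each piece the rates form a nonnegative matrix with row and column sums at most 1. Such a matrix can be efficiently written as a convex combination of matchings (see [7]). Running these matchings one after another gives a schedule of cost at most $G(\lambda)=\sum_jw_jC_j(\lambda)/\lambda$.

Since $\int_0^1C_j(\lambda)\,d\lambda=M_j$, we have $\int_0^12\lambda\, G(\lambda)\,d\lambda=2\sum_jw_jM_j$. It therefore suffices to minimize $G$. The functions $C_j$ are nondecreasing, left-continuous and piecewise linear. Between consecutive breakpoints $G$ has the monotone form $A/\lambda+B$, with $A\ge0$ on the first piece. Hence the minimum is attained at a positive breakpoint or at 1, and we try them all. ∎

**List Scheduling:** Suppose every job $k$ is assigned to a machine and has a *key* $\tau_k$. In the *preemptive list schedule*, each machine always runs its released unfinished job of smallest key, with ties broken by index. For a job $j$ on machine $i$, let $B_j$ be the set of other jobs on $i$ whose key is at most $\tau_j$.

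**Observation 1.** *In the preemptive list schedule, for every job $j$ on machine $i$ there is $u\in[0,r_{ij}]$ such that*
$$C_j\le u+\sum_{k\in B_j\cup\{j\}:\ r_{ik}\ge u}p_{ik}.$$

*Proof.* Let $A\subseteq B_j\cup\{j\}$ consist of $j$ and the jobs on $i$ that have priority over it. Let $u$ be minimal such that $i$ runs jobs of $A$ throughout $[u,C_j)$. Then $u\le r_{ij}$. By minimality, every job of $A$ released before $u$ is finished by time $u$. ∎

## 3 The General Framework and Scheduling with Migration

Fix $\epsilon>0$. The *grid* consists of $0$, all release dates, and the numbers $(1+\epsilon)^h$ for $0\le h\le\lceil\log_{1+\epsilon}H\rceil$. Below, $I$ ranges over the intervals between consecutive grid points.

Job $j$ has a set $\Pi_j$ of *plans*, one for each positive grid point. This point is the *deadline* $d_\pi$ of the plan $\pi$. The relaxation has a variable $z_\pi\ge0$ for every plan. It also has a variable $x_{\pi,i,I}\ge0$ for every $\pi\in\Pi_j$, machine $i$, and interval $I\subseteq[r_{ij},d_\pi]$.

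$$
\begin{array}{lllr}
(LP)\quad\min & \sum_j w_j\sum_{\pi\in\Pi_j}d_\pi z_\pi\\[3pt]
\text{s.t.} & \sum_{\pi\in\Pi_j}z_\pi=1 & \forall j & (\text{Job})\\[3pt]
& \sum_{i,I}|I|\,x_{\pi,i,I}/p_{ij}=z_\pi & \forall j,\ \pi\in\Pi_j & (\text{Work})\\[3pt]
& \sum_{\pi}x_{\pi,i,I}\le1 & \forall i,I & (\text{Load})\\[3pt]
& \sum_{i}x_{\pi,i,I}\le z_\pi & \forall \pi,I & (\text{Plan})
\end{array}
$$

The Plan constraints are the strengthening: they forbid parallel processing within each plan separately. If we bounded only the total rate of a job by 1, a single long job could spread over all earlier deadlines and pay about half of its true cost.

**Lemma 6.** *$LP$ has polynomial size, and its value satisfies $OPT_{LP}\le(1+\epsilon)OPT$.*

*Proof.* The grid has polynomial size. Given an optimal schedule, set $z_\pi=1$ for the plan of $j$ with the smallest deadline $d_\pi\ge C_j$, so that $d_\pi\le(1+\epsilon)C_j$. Let $x_{\pi,i,I}$ be the fraction of $I$ during which $j$ runs on $i$. This solution is feasible because release dates are grid points. ∎

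Fix an optimal solution and discard the plans with $z_\pi=0$. For $t\in I$ let $\rho_{\pi,i}(t)=x_{\pi,i,I}/z_\pi$, where missing variables are zero. For $\pi\in\Pi_j$ let $y_{\pi,i}=\int\rho_{\pi,i}(t)/p_{ij}\,dt$ be the fraction of work that $\pi$ does on $i$. The constraints give
$$\sum_i y_{\pi,i}=1,\qquad \sum_i\rho_{\pi,i}(t)\le1,\qquad \sum_\pi z_\pi\rho_{\pi,i}(t)\le1 .$$
In particular, $x_{ij}(t)=\sum_{\pi\in\Pi_j}z_\pi\rho_{\pi,i}(t)$ is a fluid schedule. The framework has a threshold $\alpha\in(0,1]$ as its parameter.

> **Algorithm 1: Framework$(\mathbf x,\mathbf z,\alpha)$**
>
> 1. (*Local Step*) For each $j$ and $\pi\in\Pi_j$, scan the machines in nondecreasing order of $p_{ij}$ and keep their work until exactly $\alpha$ is kept. Let $\kappa_{\pi,i}\in[0,1]$ be the proportion kept on $i$, so that $\sum_i\kappa_{\pi,i}y_{\pi,i}=\alpha$. Set
> $$\mu_{ij}(t)=\frac1{\alpha\,p_{ij}}\sum_{\pi\in\Pi_j}z_\pi\,\kappa_{\pi,i}\,\rho_{\pi,i}(t).$$
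> 2. (*Global Step*) Use $\mu$ to give each job a machine and a key, and build the preemptive list schedule.
> 3. Return the cheaper of this schedule and the one that Lemma 5 builds from $x$.

**Load:** For each job $j$, the function $\mu_{ij}(t)$ is a probability density on pairs $(i,t)$ with $t\ge r_{ij}$. Writing $L=1/\alpha$, the Load constraints give
$$\sum_jp_{ij}\,\mu_{ij}(t)\le L\qquad\text{for all } i,t. \tag{1}$$

**Cost:** Denote the mean time and the mean size of $j$ under this density by
$$M'_j=\sum_i\int t\,\mu_{ij}(t)\,dt,\qquad P'_j=\sum_ip_{ij}\int\mu_{ij}(t)\,dt .$$
For $a,b\ge0$, we call a Global Step an *$(a,b)$-rounding* if its schedule has expected cost at most $\sum_jw_j(aM'_j+bP'_j)$.

The next observation says that a plan which relies on slow machines must work early.

**Observation 2.** *Let $\pi\in\Pi_j$ and $\kappa\in[0,1]^{\mathcal M}$, and let $Y_\kappa(q)=\sum_{i:\,p_{ij}>q}\kappa_iy_{\pi,i}$. Then*
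$$\sum_i\int(d_\pi-t)\,\frac{\kappa_i\,\rho_{\pi,i}(t)}{p_{ij}}\,dt\ \ge\ \frac12\int_0^\infty Y_\kappa(q)^2\,dq .$$

*Proof.* Let $\nu$ be the measure on pairs $(i,t)$ with density $\kappa_i\rho_{\pi,i}(t)/p_{ij}$. For $t\le d_\pi$, the Plan constraints give
$$d_\pi-t\ \ge\ \sum_{i'}\int_t^{d_\pi}\kappa_{i'}\,\rho_{\pi,i'}(t')\,dt'=\int p_{i'j}\,\mathbf 1[t'>t]\,d\nu(i',t').$$
Integrate over $(i,t)$ with respect to $\nu$, and bound $p_{i'j}$ from below by $\min\{p_{ij},p_{i'j}\}$. This minimum is symmetric, and the event $t=t'$ has measure zero. Hence the left side of the claim is at least
$$\frac12\iint\min\{p_{ij},p_{i'j}\}\,d\nu\,d\nu=\frac12\int_0^\infty Y_\kappa(q)^2\,dq.\qquad∎$$

We now convert a tradeoff $(a,b)$ into an approximation ratio.

**Lemma 7.** *Suppose the Global Step is an $(a,b)$-rounding, and $\gamma\ge0$ satisfies*
$$\gamma\,(y+1-\alpha)^2+\frac{a}{2\alpha}\,y^2\ \ge\ \frac b\alpha\,y\qquad\text{for all } y\ge0. \tag{2}$$
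*Then Algorithm 1 has expected cost at most $\frac{2\gamma+a}{\gamma+1}\,OPT_{LP}$.*

*Proof.* Fix $\pi\in\Pi_j$. Let $M_\pi,M'_\pi,P'_\pi$ be the values that $M_j,M'_j,P'_j$ would take if $\pi$ were the only plan of $j$. The latter are the averages of the former with weights $z_\pi$.

Let $Y(q)=\sum_{i:\,p_{ij}>q}y_{\pi,i}$. The Local Step discards the slowest $1-\alpha$ of the work. The work that it keeps on machines with $p_{ij}>q$ is therefore $Y'(q)=\max\{0,\,Y(q)-(1-\alpha)\}$, and $P'_\pi=\frac1\alpha\int Y'$. Applying Observation 2 with $\kappa\equiv1$ and with $\kappa=\kappa_\pi$ gives
$$M_\pi\le d_\pi-\frac12\int Y^2,\qquad M'_\pi\le d_\pi-\frac1{2\alpha}\int Y'^2 .$$
Consequently,
$$2\gamma M_\pi+aM'_\pi+bP'_\pi\le(2\gamma+a)\,d_\pi-\int_0^\infty\Big(\gamma Y^2+\frac a{2\alpha}Y'^2-\frac b\alpha Y'\Big)dq .$$
The integrand is clearly nonnegative where $Y'=0$. Elsewhere $Y=Y'+1-\alpha$, and it is nonnegative by (2).

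Now sum with weights $w_jz_\pi$. We get that $\gamma$ times the cost from Lemma 5, plus the expected cost of the Global Step, is at most $(2\gamma+a)OPT_{LP}$. The cheaper schedule costs no more than a weighted average of the two. ∎

For $\alpha<1$, condition (2) holds once $\gamma$ is large enough. Thus any $(a,b)$-rounding with $a<2$ breaks the barrier. From here on we fix $\alpha=5/6$, so $L=6/5$.

### 3.1 Scheduling with Migration – A Tradeoff via Matching

Our first Global Step uses the slots of Shmoys and Tardos [15], filled in order of time. Let $g=6/5$ and $K=60$. Job $j$ has *class* $h$ on machine $i$ if $g^{h-1}<p_{ij}\le g^h$. Let $m_{ih}(t)$ be the sum of $\mu_{ij}(t)$ over the jobs of class $h$ on $i$.

For each pair $(i,h)$, cut the time axis into consecutive intervals, called *slots*. The integral of $m_{ih}$ is exactly 1 over each slot except the last, where it is at most 1.

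Connect a job $j$ of class $h$ on $i$ to each slot of $(i,h)$ in which $\mu_{ij}$ has positive mass. The *time* $s$ of this edge is the mean of $t$ under $\mu_{ij}$, conditioned on the slot. Thus $s$ lies in the slot and $s\ge r_{ij}$. The cost of the edge is $w_j(s+Kp_{ij})$.

The Global Step finds a minimum cost matching that covers all jobs. A job $j$ that is matched on machine $i$ by an edge of time $s_j$ receives the key $\tau_j=s_j+Kp_{ij}$.

**Lemma 8.** *This Global Step is a $(1.68,\,100.8)$-rounding.*

*Proof.* The masses of the edges form a fractional matching that covers all jobs and costs $\sum_jw_j(M'_j+KP'_j)$. The bipartite matching polytope is integral, so $\sum_jw_j\tau_j$ is at most this amount. It remains to prove that $C_j\le1.68\,\tau_j$.

Fix $j$ on machine $i$, let $T=\tau_j$, and take $u$ from Observation 1. Every job $k$ counted there satisfies $u\le s_k\le T-Kp_{ik}$. Hence its slot meets $[u,T]$, and its class $h$ satisfies $g^h<g(T-u)/K$.

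At most $2+\int_u^Tm_{ih}$ slots of $(i,h)$ meet $[u,T]$. Each receives at most one job, of size at most $g^h$. By (1) we have $\sum_hg^hm_{ih}(t)\le gL$. Summing over the relevant classes,
$$C_j\le u+gL\,(T-u)+\frac{2g^2}{(g-1)K}\,(T-u)=u+1.68\,(T-u)\le1.68\,T.\qquad∎$$

*Proof of Theorem 2.* We have $(y+1/6)^2\ge2y/3$ and $b/\alpha=120.96$, so (2) holds with $\gamma=182$. Lemmas 7 and 8 give a schedule of cost at most $(2-0.32/183)\,OPT_{LP}\le1.9983\,OPT_{LP}$. Apply Lemma 6 with $\epsilon=10^{-4}$. All steps are deterministic. ∎

### 3.2 Scheduling with Migration – Improving the Tradeoff

The matching may lose two jobs in every size class, which forces $K$ to be large. Independent rounding allows much shorter delays. Define the distribution function
$$F(\phi)=\frac{L}{1+L-\min\{\phi,1\}}\qquad(\phi\ge0).$$
It describes a variable $\theta\in[0,1]$ with an atom at 0 and with mean $\int_0^1(1-F)=1-L\ln(1+1/L)$.

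In our second Global Step, every job $k$ draws a pair $(i,s_k)$ from its density $\mu_{ik}(t)$, and a value $\theta_k$ from $F$. All draws are independent. The job is assigned to $i$ with key $\tau_k=s_k+\theta_kp_{ik}$.

**Lemma 9.** *This Global Step is a $(91/55,\,16/11)$-rounding.*

*Proof.* Condition on the draws of job $j$. Let $i$ be its machine, let $T=\tau_j$, and write $p_k=p_{ik}$. Since $s_k\ge r_{ik}$, Observation 1 gives
$$C_j\le p_j+\sum_{k\in B_j}p_k+D,\qquad\text{where}\quad D=\sup_{0\le u\le T}\Big(u-\sum_{k\in B_j:\ s_k<u}p_k\Big). \tag{3}$$
We treat the competing work $\sum_{k\in B_j}p_k$ and the idle time $D$ in turn, and then bound their sum.

**Competing Work:** For $s\in[0,T)$ let $\phi_k(s)=(T-s)/p_k$. A job $k$ that draws $(i,s)$ joins $B_j$ with probability $F(\phi_k(s))$. Therefore
$$\mathbb E\Big[\sum_{k\in B_j}p_k\Big]=\int_0^Tv(s)\,ds,\qquad v(s)=\sum_{k\ne j}p_k\,\mu_{ik}(s)\,F(\phi_k(s)).$$
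By (1) we have $v(s)\le L$.

**Idle Time:** For the analysis only, *mark* each $k\in B_j$ independently with probability $p_k/\max\{p_k,T-s_k\}$. Let $\hat p_k=\max\{p_k,T-s_k\}$ if $k$ is marked, and $\hat p_k=0$ otherwise. Let $\hat D$ be defined like $D$, with $\hat p$ in place of $p$.

Given all the draws, $\hat p_k$ has mean $p_k$. Since $D$ is a supremum of affine functions of the sizes, Jensen's inequality gives $\mathbb E[D]\le\mathbb E[\hat D]$.

Let $\sigma$ be the smallest $s_k$ of a marked job, or $T$ if no job is marked. Then $\hat D\le\sigma$, because for $u>\sigma$ the subtracted sum is at least $T-\sigma$. The expected number of marked jobs with $s_k\le u$ is $\int_0^uh$, where
$$h(s)=\sum_{k\ne j}\mu_{ik}(s)\,F(\phi_k(s))\,\min\{1,1/\phi_k(s)\}.$$
By independence, $\Pr[\sigma>u]\le S(u):=\exp(-\int_0^uh)$. Thus $\mathbb E[D]\le\int_0^TS$.

**The Sum:** Let $\delta=1/(1+L)$. The function $F$ was chosen so that $F(\phi)\,(1-\delta\min\{\phi,1\})=1-\delta$ for all $\phi\ge0$. Using $T-s=p_k\phi_k(s)$ and (1),
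$$v(s)-\delta\,(T-s)\,h(s)=(1-\delta)\sum_{k\ne j}p_k\,\mu_{ik}(s)\le(1-\delta)L=L-1+\delta .$$
Equivalently, $1-\delta\big(1+(T-s)h(s)\big)\le L-v(s)$. The right side is nonnegative and $0\le S\le1$, so
$$S(s)-\delta\,S(s)\big(1+(T-s)h(s)\big)\le L-v(s).$$
The function $S(s)\big(1+(T-s)h(s)\big)$ is the derivative of $-(T-s)S(s)$, so its integral over $[0,T]$ equals $T$. Integrating the last inequality gives
$$\int_0^TS+\int_0^Tv\le(L+\delta)\,T=\frac{91}{55}\,T.$$

By (3), the conditional expectation of $C_j$ is at most $p_j+\frac{91}{55}(s_j+\theta_jp_j)$. Finally, $\mathbb E[\theta_j]=1-\frac65\ln\frac{11}6<0.273<\frac{25}{91}$. Removing the conditioning gives $\mathbb E[C_j]\le\frac{91}{55}M'_j+\frac{16}{11}P'_j$. ∎

*Proof of Theorem 1.* Take $\gamma=12/5$. With the values of Lemma 9, condition (2) reads
$$\frac{933}{275}\,y^2-\frac{52}{55}\,y+\frac1{15}\ge0 .$$
It holds because $(52/55)^2<0.9<4\cdot933/(275\cdot15)$. By Lemma 7 the expected cost is at most $\frac{355}{187}\,OPT_{LP}\le1.8984\,OPT_{LP}$. Apply Lemma 6 with $\epsilon=10^{-4}$. ∎

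## 4 Extending the Results to Scheduling without Migration

We now give job $j$ one plan for each pair of a deadline and a machine, and the plan has variables only on that machine. The rest of $LP$ is unchanged. The proof of Lemma 6 shows that $OPT_{LP}$ is at most $1+\epsilon$ times the optimum of PRE, which is at most the optimum of NON.

A plan $\pi\in\Pi_j$ on machine $i$ has a single rate $\rho_\pi(t)\in[0,1]$. This rate is supported on $[r_{ij},d_\pi]$ and has integral $p_{ij}$. The *progress* of the plan is $\phi_\pi(t)=\frac1{p_{ij}}\int_0^t\rho_\pi$.

Such a plan has no slower machines to discard, so the threshold is applied to its progress instead. Let $F$ be a continuous distribution function with $F(0)=0$ and $F(1)=1$.

> **Algorithm 2: Rounding without Migration$(\mathbf x,\mathbf z,F)$**
>
> 1. (*Local Step*) Each job $k$ independently picks $\pi\in\Pi_k$ with probability $z_\pi$, and independently draws a threshold $\theta_k$ from $F$. It is assigned to the machine of $\pi$ with key $\tau_k=\min\{t:\phi_\pi(t)\ge\theta_k\}$.
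> 2. (*Global Step*) For PRE, build the preemptive list schedule. For NON, run the jobs of each machine in order of keys, each as early as possible.

Given that $k$ picks $\pi$, the event $\tau_k\le t$ has probability $F(\phi_\pi(t))$.

For the rest of the section, fix a job $j$ and condition on its plan and threshold. Let $i$ be its machine, $d$ its deadline, and $T=\tau_j\le d$. Write $p_k=p_{ik}$, and let $\rho_k$ be the rate of the plan that $k$ picks. Sums over $\pi$ range over the plans on $i$ of jobs other than $j$. Put $\omega_\pi(t)=z_\pi\rho_\pi(t)$, so that $\sum_\pi\omega_\pi(t)\le1$.

**Observation 3.** *Let $X_k\in[0,1]$ be independent random variables with $\sum_k\mathbb E[X_k]=\sum_\pi\omega_\pi(t)f_\pi$. Then*
$$\mathbb E\Big[\prod_k(1-X_k)\Big]\le1+\sum_\pi\omega_\pi(t)\,(e^{-f_\pi}-1).$$

*Proof.* The left side is at most $\exp(-\sum_\pi\omega_\pi(t)f_\pi)$. Apply the convexity of $e^{-y}$, placing the remaining weight $1-\sum_\pi\omega_\pi(t)$ at $y=0$. ∎

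We also use the inequality $1\le\sum_kX_k+\prod_k(1-X_k)$, valid for all $X_k\in[0,1]$.

### 4.1 Preemptive Scheduling without Migration

**Lemma 10.** *Suppose $F(\phi)\le\phi$ and $F(\phi)/\phi+e^{-F(\phi)}\le a$ for all $\phi\in(0,1]$. Then in the preemptive list schedule, the conditional expectation of $C_j$ is at most $(1+\theta_j)p_j+a(d-p_j)$.*

*Proof.* Take $u\le T$ from Observation 1. Apply the inequality above to the rates $\rho_k(t)$ of the jobs in $B_j\cup\{j\}$, and integrate over $[0,u)$. Only jobs released before $u$ have a positive rate there, so
$$u\le\sum_{k\in B_j\cup\{j\}:\ r_{ik}<u}p_k+\int_0^T(1-\rho_j(t))\,Q(t)\,dt,\qquad Q(t)=\prod_{k\in B_j}(1-\rho_k(t)).$$
Substituting into Observation 1 gives
$$C_j\le p_j+\sum_{k\in B_j}p_k+\int_0^T(1-\rho_j(t))\,Q(t)\,dt .$$

Let $f_\pi=F(\phi_\pi(T))$, and omit the plans with $\phi_\pi(T)=0$, which contribute nothing. A plan of job $k$ has $\int_0^T\rho_\pi=p_k\phi_\pi(T)$. Hence
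$$\mathbb E\Big[\sum_{k\in B_j}p_k\Big]=\int_0^Tv(t)\,dt,\qquad v(t)=\sum_\pi\omega_\pi(t)\,\frac{f_\pi}{\phi_\pi(T)} .$$

The first hypothesis gives $v(t)\le1$. The second hypothesis implies $a\ge1$. Together with Observation 3 for $X_k=\rho_k(t)\mathbf 1[k\in B_j]$, it gives $v(t)+\mathbb E[Q(t)]\le a$. Combining these two bounds with weights $\rho_j(t)$ and $1-\rho_j(t)$,
$$v(t)+(1-\rho_j(t))\,\mathbb E[Q(t)]\le\rho_j(t)+a\,(1-\rho_j(t)).$$
To finish, note that $\int_0^T\rho_j=\theta_jp_j$ and $\int_0^T(1-\rho_j)\le\int_0^d(1-\rho_j)=d-p_j$. ∎

*Proof of Theorem 3.* Let $A=0.54$, $B=0.74$ and $\phi_0=(1-A)/B=23/37$. Define
$$F(\phi)=\begin{cases}A\phi/(1-B\phi)&\text{if }\phi\le\phi_0,\\ \phi&\text{if }\phi>\phi_0.\end{cases}$$
This function is continuous and increasing, and $F(\phi)\le\phi$.

We check the second hypothesis of Lemma 10 with $a=1.54$. We have $e^{-\phi_0}<0.538<1-B\phi_0$, so by convexity $e^{-y}\le1-By$ on $[0,\phi_0]$. For $\phi\le\phi_0$ we have $F(\phi)/\phi=A+BF(\phi)$, and hence $F(\phi)/\phi+e^{-F(\phi)}\le1+A$. For $\phi>\phi_0$ the same expression equals $1+e^{-\phi}<1.54$.

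The mean threshold is
$$\mathbb E[\theta_j]=\frac12+\int_0^{\phi_0}\Big(\phi-\frac{A\phi}{1-B\phi}\Big)d\phi=\frac12+\frac{(1-A^2)/2+A\ln A}{B^2}<0.54,$$
where we used $\ln A<-0.616$. Conditioned only on the plan of $j$, Lemma 10 therefore gives $\mathbb E[C_j]\le1.54\,d$. Averaging over plans and summing over jobs bounds the expected cost by $1.54\,OPT_{LP}$. Rescaling $\epsilon$ completes the proof. ∎

### 4.2 Non-Preemptive Scheduling

Without preemption, a released job may have to wait while the machine is idle. We therefore count its rate against the idle time only from its key onward.

**Lemma 11.** *Suppose $F$ is piecewise continuously differentiable, and its one-sided derivatives satisfy $F'+e^{-F}\le a$. Then in the non-preemptive schedule, the conditional expectation of $C_j$ is at most $p_j+a\,(d-(1-\theta_j)p_j)$.*

*Proof.* Among $j$ and the jobs before it on $i$, consider the last one that starts at its release date. Let $u\le T$ be its key. A key is never smaller than the release date, so
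$$C_j\le u+p_j+\sum_{k\in B_j:\ \tau_k\ge u}p_k .$$

For $k\ne j$ and $t\le T$, let $X_k(t)=\rho_k(t)$ if $k$ is on $i$ and $\tau_k\le t$. Let $X_k(t)=0$ otherwise. Integrating $1\le\sum_kX_k+\prod_k(1-X_k)$ over $[0,u)$ gives
$$u\le\sum_{k\in B_j:\ \tau_k<u}p_k+\int_0^T\prod_k(1-X_k(t))\,dt .$$
Hence $C_j\le p_j+\sum_{k\in B_j}p_k+\int_0^T\prod_k(1-X_k(t))\,dt$.

For a plan of job $k$, the chain rule gives $p_kF(\phi_\pi(T))=\int_0^T\rho_\pi(t)F'(\phi_\pi(t))\,dt$. We use this for the sum over $B_j$, and Observation 3 with $f_\pi=F(\phi_\pi(t))$ for the product. The hypothesis at $\phi=0$ implies $a\ge1$, so
$$\mathbb E[C_j]\le p_j+\int_0^T\Big(1+\sum_\pi\omega_\pi(t)\big(F'(\phi_\pi(t))+e^{-F(\phi_\pi(t))}-1\big)\Big)dt\le p_j+aT .$$
After time $T$, the plan of $j$ processes $(1-\theta_j)p_j$ units at rate at most 1. Thus $T\le d-(1-\theta_j)p_j$. ∎

*Proof of Theorem 4.* Let $a=1.85$ and
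$$F(\phi)=\min\Big\{1,\ \ln\frac{1+(a-1)e^{a\phi}}{a}\Big\}.$$
Then $F(0)=0$ and $F(1)=1$. Until it reaches 1, this function satisfies $F'=a-e^{-F}$, and afterwards it is constant. So Lemma 11 applies.

Substituting $y=F(\phi)$ and expanding a geometric series,
$$a\,\mathbb E[\theta_j]=a\int_0^1\frac{1-y}{a-e^{-y}}\,dy=\sum_{n\ge0}\frac{c_n}{a^n},\qquad c_n=\int_0^1(1-y)e^{-ny}\,dy .$$
Here $c_0=1/2$, and $c_n=(n-1+e^{-n})/n^2$ for $n\ge1$. The terms for $n=0,\dots,6$ are at most
$$0.5,\quad0.1989,\quad0.0830,\quad0.0360,\quad0.0162,\quad0.0074,\quad0.0035 .$$
Since $c_n$ decreases, the series is at most $0.8415+0.0035\cdot\frac a{a-1}<0.85=a-1$.

Conditioned only on the plan of $j$, Lemma 11 now gives
$$\mathbb E[C_j]\le ad+p_j\,(1-a+a\,\mathbb E[\theta_j])\le1.85\,d .$$
The expected cost is thus at most $1.85\,OPT_{LP}$. Rescaling $\epsilon$ completes the proof. ∎
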